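# Kesten–Stigum and Seneta–Heyde theorems for branching processes with mean-field interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the almost sure growth of a branching population whose reproduction depends on its current distribution of traits. The trait space is arbitrary, and the interaction is neither monotone nor vanishing. Under a first moment condition, near any linearly stable equilibrium, the size is asymptotic to a random multiple of an explicit deterministic function. This gives a necessary and sufficient condition for growth at the rate $e^{\lambda t}$ predicted by the mean-field equation. The $L\log L$ condition is sufficient but not necessary, and when it fails the population can outgrow $e^{\lambda t}$. For finitely many traits, we also show that under $L\log L$ the population follows a single solution of the mean-field equation near any hyperbolic set, periodic or chaotic.

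## Introduction

A supercritical branching process grows like its mean exactly when its offspring law satisfies the $L\log L$ condition (Kesten and Stigum [15]). When this condition fails, another deterministic norming still exists (Seneta [23], Heyde [13]). For general trait spaces see [1, 3], and for the proof by spines see [20]. These results rest on the independence of individuals.

Bansaye [2] built a spine for interacting populations and obtained an $L\log L$ criterion for a single type. Medous [21] extended the construction to continuous traits. He gave one sufficient condition and a different necessary condition for the non-degeneracy of an additive martingale. The normalization of this martingale is a random functional of the whole past, so it does not by itself determine the size of the population. The question of when the predicted exponential describes the actual size is raised in a remark of [21].

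Earlier answers concern finitely many types. Kesten [14] proved geometric growth for nonlinear models under quantitative bounds on their fluctuations. Klebaner [16, 17] and Küster [19] treated dependence on the population size. Fritsch, Villemonais and Zalduendo [10] showed that $L\log L$, with regularity and rate conditions, is sufficient for superadditive two-sex models. For frequency-dependent urns with bounded jumps, limit sets and exponential rates are studied in [5, 8]. We know of no necessary and sufficient condition in the literature for general frequency-dependent interactions.

In this article we give one, on an arbitrary trait space. Suppress all broods larger than $n$ in the mean-field equation, and let $\lambda(n)$ be the resulting nonlinear Malthusian parameter. We prove that the size satisfies $N_t\sim Wc_t$ with $0<W<\infty$, where $\dot c_t=\lambda(c_t)c_t$. Hence $e^{-\lambda t}N_t$ has a finite positive limit if and only if
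$$\int^\infty\Big(\frac1{\lambda(n)}-\frac1\lambda\Big)\frac{dn}n\quad\text{converges.}$$
To first order this is an $L\log L$ condition in which each child is weighted by a reproductive value. Because of the feedback, this value can be negative. We give an irreducible two-type example in which $L\log L$ fails and $e^{-\lambda t}N_t$ tends to $0$, to a finite positive limit, or to $\infty$, according to the strength of competition. Finally, we treat finite-type populations whose composition does not converge.

The proof replaces the additive martingale by a nonlinear functional of the population, namely its eventual size under the deterministic dynamics. This functional is Samuelson's generalized reproductive value [22]. Expanding such functionals to second order is a known method for propagation of chaos [7, 18]. Here it has to be carried out with infinite variance, over an infinite horizon, and with a truncation that moves with the population. The non-equilibrium result uses the shadowing approach of Benaïm and Hirsch [4].

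Our setting does not contain all of that of [21]. Our rates are bounded and time-homogeneous, and the interaction acts on reproduction, death and jumps of traits, but not on the motion between events.

**Notation.** The trait space $\mathcal X$ is a standard Borel space. We write $\mathcal M$ for the finite signed measures on $\mathcal X$, with total variation norm $|\cdot|$. The subsets of probability measures and of finite point measures are $\mathcal P$ and $\mathbb V$, and $\mathcal M_0=\{q\in\mathcal M:q(\mathcal X)=0\}$. We put $\langle\mu,f\rangle=\int f\,d\mu$, and $\bar\mu=\mu/|\mu|$ for positive $\mu\ne0$. Kernels act on the right of measures, and measure-valued integrals are taken set by set. The constant $C$ may change from line to line.

## 1. Definition of the population

Between events, traits follow a jointly measurable semiflow $(\vartheta_t)$. We write $\mu S_t$ for the image of $\mu$ under $\vartheta_t$. The interaction is given by a measurable kernel $\varphi:\mathcal X^2\to\mathbb R^d$ with values in a compact convex set $\mathcal U$. We set
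$$U(x,\mu)=\int\varphi(x,y)\,\mu(dy).$$

Let $\mathbb G(t)$ be the set of individuals alive at time $t$. For $v\in\mathbb G(t)$, let $X^v_s$ be the trait of its ancestor at time $s\le t$. Put
$$\nu_t=\sum_{v\in\mathbb G(t)}\delta_{X^v_t},\qquad N_t=|\nu_t|,\qquad p_t=\bar\nu_t .$$
An individual of trait $x$ is replaced by a brood $\xi\in\mathbb V$ at rate
$$J_{N_t}\big(x,U(x,p_t),d\xi\big).$$
Here $J_1,J_2,\dots$ and $J_\infty=J$ are kernels from $\mathcal X\times\mathcal U$ to $\mathbb V$. For a signed kernel $H$ of this kind, let
$$\|H\|=\sup_{x,u}\int(1+|\xi|)\,|H|(x,u,d\xi).$$

**Assumption 1.**

1. The numbers $b_k=\sup_{n,x,u}J_n(x,u,\{|\xi|\ge k\})$ satisfy $\sum_{k\ge0}b_k<\infty$.
2. There are $\mathbb R^d$-valued signed kernels $\nabla J_n$ with $\sup_n\|\nabla J_n\|<\infty$ such that, for all $n,x,u,u'$,
$$\int(1+|\xi|)\,\big|J_n(x,u')-J_n(x,u)-(u'-u)\cdot\nabla J_n(x,u)\big|(d\xi)\le C|u'-u|^2 .$$
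3. $\|J_n-J\|\to0$ and $\sum_{j\ge0}\max_{2^j\le n,n'\le2^{j+1}}\|J_n-J_{n'}\|<\infty$.

The first point says that broods are dominated by a law with finite mean. It rules out explosion. The third point is empty when the rates depend only on frequencies, and it allows size dependence that vanishes arbitrarily slowly.

For $n\in[1,\infty]$ define the truncated kernel and its error,
$$J^{[n]}=\mathbf 1_{\{|\xi|\le n\}}J_{\lfloor n\rfloor},\qquad \varepsilon(n)=\|J^{[n]}-J\|\xrightarrow[n\to\infty]{}0 .$$
For positive $\mu$ and for $p\in\mathcal P$, let
$$M_n(x,u)=\int(\xi-\delta_x)\,J^{[n]}(x,u,d\xi),\qquad B_n(\mu)=\int M_n(x,U(x,\bar\mu))\,\mu(dx),$$
$$a_n(p)=B_n(p)(\mathcal X),\qquad F_n(p)=B_n(p)-a_n(p)\,p .$$
The map $B_n$ is Lipschitz and $B_n(\mu)+b_0\mu\ge0$. So, by Picard iteration, the equation
$$z_t=z_0S_t+\int_0^tB_n(z_s)S_{t-s}\,ds\tag{1.1}$$
defines a semiflow $z_t=\Psi^n_tz_0$ on finite positive measures. Its normalization $\Phi^n_tp=\overline{\Psi^n_tp}$ satisfies
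$$\Phi^n_tp=pS_t+\int_0^tF_n(\Phi^n_sp)S_{t-s}\,ds,\qquad|\Psi^n_t\mu|=|\mu|\exp\int_0^ta_n(\Phi^n_s\bar\mu)\,ds.\tag{1.2}$$
We drop the index when $n=\infty$. In that case (1.1) is the *mean-field equation*.

## 2. Results

Define $\nabla M$ like $M$, with $\nabla J$ in place of $J$. The derivatives of $B$, $a$ and $F$ at $p$, in the direction $q\in\mathcal M$, are
$$qB'(p)=\int M(x,U(x,p))\,q(dx)+\int U(x,q)\cdot\nabla M(x,U(x,p))\,p(dx),$$
$$\langle q,a'(p)\rangle=qB'(p)(\mathcal X),\qquad qF'(p)=qB'(p)-\langle q,a'(p)\rangle p-a(p)q .$$

**Assumption 2.** There is $p_*\in\mathcal P$ with $\Phi_tp_*=p_*$ for all $t$ and $\lambda:=a(p_*)>0$. It is linearly stable: the solution $q_t=qT_t$ of
$$q_t=qS_t+\int_0^tq_sF'(p_*)S_{t-s}\,ds$$
satisfies $|qT_t|\le C_0e^{-\gamma t}|q|$ for all $q\in\mathcal M_0$, for some $C_0,\gamma>0$.

Assumptions 1 and 2 hold throughout, except in Theorem 3.3, which uses only Assumption 1.

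**Proposition 2.1.** There are $r>0$ and $n_*\geq1$ such that, for $n\ge n_*$, the semiflow $\Phi^n$ has a unique equilibrium $\pi(n)$ with $|\pi(n)-p_*|\le r$. Its growth rate $\lambda(n)=a_n(\pi(n))$ lies in $[\lambda/2,2\lambda]$ and tends to $\lambda$.

We define the norming $c_t$ by
$$\Gamma(c_t)=t,\qquad\Gamma(n)=\int_{n_*}^n\frac{dm}{m\lambda(m)} .$$
Equivalently, $\dot c_t=\lambda(c_t)c_t$ and $c_0=n_*$. The function
$$\rho(p)=\int|U(x,p-p_*)|^2\,(p+p_*)(dx)+(a(p)-\lambda)^2$$
measures how far the environment and the growth rate are from their equilibrium values. Let
$$\Omega_*=\Big\{N_t\to\infty\ \text{ and }\ \int_t^{t+1}\rho(p_s)\,ds\to0\Big\}.$$
We say that $\mathcal K\subset\mathcal P$ is *attracted* if $\sup_{p\in\mathcal K}|\Phi_tp-p_*|\to0$.

**Theorem 2.2.**

1. Almost surely on $\Omega_*$,
$$N_t/c_t\longrightarrow W\in(0,\infty).$$
For every bounded measurable $f$ and $h>0$, almost surely on $\Omega_*$, $\langle p_t,f\rangle\to\langle p_*,f\rangle$ along $t\in h\mathbb N$. The convergence holds along $\mathbb R_+$ if $\|f\circ\vartheta_s-f\|_\infty\to0$ as $s\to0$.
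2. If $\mathcal K$ is attracted, then $\mathbb P_\nu(\Omega_*)\to1$ as $|\nu|\to\infty$, uniformly over $\bar\nu\in\mathcal K$. Some attracted set contains the empirical measure of $n$ independent draws from $p_*$ with probability tending to $1$.
3. If $\mathcal P$ is attracted, then $\Omega_*=\{\sup_tN_t=\infty\}$ almost surely.

We also obtain the law of a typical ancestral line. Let $\mathbb E^*$ refer to the ordinary branching process with rates $J(x,U(x,p_*),d\xi)$, started from one individual with law $p_*$.

**Corollary 2.3.** Let $0\le s_1<\dots<s_k<t_0$, let $h>0$, and let $f$ be bounded and measurable on $\mathcal X^k$. Almost surely on $\Omega_*$, along $t\in h\mathbb N$,
$$\frac1{N_{t+t_0}}\sum_{v\in\mathbb G(t+t_0)}f(X^v_{t+s_1},\dots,X^v_{t+s_k})\longrightarrow e^{-\lambda t_0}\,\mathbb E^*\sum_{v\in\mathbb G(t_0)}f(X^v_{s_1},\dots,X^v_{s_k}).$$

The many-to-one formula writes this limit in terms of a single spine. Compare [11] for independent individuals and [12] for a large population limit.

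**Remark 2.4.** Assumption 2 holds, with $\mathcal P$ attracted, for a non-interacting process whose mean semigroup, multiplied by $e^{-\lambda t}$, converges uniformly and exponentially to $\ell_0\otimes p_*$ with $\inf\ell_0>0$ and $\lambda>0$. Adding a smooth death rate common to all individuals does not change $\Phi$, so the property persists as long as the growth rate stays positive. By the proof of Lemma 5.1, it also persists under perturbations that are small in $\|\cdot\|$ and keep the constants of Assumption 1 bounded.

## 3. Kesten–Stigum criterion

Define the *reproductive value*
$$\ell(x)=1+\int_0^\infty\big\langle(\delta_x-p_*)T_s,\,a'(p_*)\big\rangle\,ds .$$
It is the marginal effect of one individual of trait $x$ on the eventual size of the deterministic population. It is bounded and $\langle p_*,\ell\rangle=1$, but it need not be positive. Put
$$I(n)=\int_{n_*}^n\Big(\frac1{\lambda(m)}-\frac1\lambda\Big)\frac{dm}m,\qquad\theta(n)=\big\langle B(p_*)-B_n(p_*),\,\ell\big\rangle .$$

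**Theorem 3.1.** Almost surely on $\Omega_*$,
$$e^{-\lambda t}N_t\sim n_*W\,e^{-\lambda I(c_t)} .$$
Thus $e^{-\lambda t}N_t$ has a limit in $(0,\infty)$ if and only if $I(n)$ has a finite limit. It tends to $0$ if and only if $I(n)\to+\infty$, and to $\infty$ if and only if $I(n)\to-\infty$. Moreover,
$$\lambda(n)=\lambda-\theta(n)+O\big(\varepsilon(n)^{3/2}\big).\tag{3.1}$$

Suppose that $J_n=J$ for all $n$. Then $\varepsilon(n)\le C\sum_{k>n/2}b_k$, and the uniform $L\log L$ condition $\sum_{k\geq1}b_k\log k<\infty$ implies
$$\int_1^\infty\varepsilon(n)\frac{dn}n<\infty.\tag{3.2}$$

**Corollary 3.2.** The following statements hold almost surely on $\Omega_*$.

1. Under (3.2), $e^{-\lambda t}N_t$ has a limit in $(0,\infty)$.
2. Suppose that (3.2) fails, and let $c>0$. If $\theta(n)\ge c\,\varepsilon(n)$ for large $n$, then $e^{-\lambda t}N_t\to0$. If $\theta(n)\le-c\,\varepsilon(n)$ for large $n$, then $e^{-\lambda t}N_t\to\infty$.
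3. Suppose that $J_n=J$ and $\sum_{k\ge1}b_k(\log k)^s<\infty$ for some $s>2/3$. Then $e^{-\lambda t}N_t$ has a limit in $(0,\infty)$ if and only if
$$\int p_*(dx)\int\langle\xi,\ell\rangle\,\log^+(|\xi|\wedge n)\;J(x,U(x,p_*),d\xi)$$
has a finite limit as $n\to\infty$.

The classical theorem can be read as saying that the population is asymptotic to one solution of the mean equation, with a random initial condition. In this form it extends beyond equilibria.

Let $\mathcal X$ be finite and $\vartheta_t=\mathrm{id}$, so that $\Phi$ is generated by the vector field $F$ on the simplex. A compact invariant set $\Lambda$ in the relative interior is called *hyperbolic* in either of two cases:

- it is a hyperbolic equilibrium;
- it contains no equilibrium and carries a continuous invariant splitting $E^s\oplus\mathbb RF\oplus E^u$, with $E^s$ uniformly contracted and $E^u$ uniformly expanded.

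**Theorem 3.3.** In this setting, suppose that $J_n=J$ and that Assumption 1 and (3.2) hold. Let $\Omega_+=\{\liminf t^{-1}\log N_t>0\}$, and let $\Lambda$ be hyperbolic. Almost surely on $\Omega_+\cap\{\operatorname{dist}(p_t,\Lambda)\to0\}$, there is a random solution $(z_t)$ of the mean-field equation such that
$$|\nu_t-z_t|/|z_t|\longrightarrow0 .$$
If the chain recurrent set of $\Phi$ is a finite disjoint union of hyperbolic sets, this holds almost surely on all of $\Omega_+$.

For a limit cycle, the random initial condition amounts to a size and a phase. For a chaotic attractor, it includes a whole orbit.

## 4. A two-type process with competition

Let $\mathcal X=\{1,2\}$, and let $u$ be the frequency of type 2. Fix $\beta\in[0,3)$ and an integer-valued variable $L\geq0$ with mean $4$. Fix also a smooth function $g\ge0$ on $[0,1]$ with $g(u)=u/(1-u)$ for $u\le3/4$. The events are as follows.

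- Type 1 splits into two individuals of type 1 at rate $2$.
- Type 1 produces $L$ individuals of type 2 at rate $1$, and survives.
- Type 2 turns into type 1 at rate $1$.
- Every individual dies at rate $\beta g(u)$.

Suppressing broods larger than an integer $n\ge2$ replaces $4$ by $m_n=\mathbb E[L;L<n]$. The frequency then solves
$$\dot u=m_n(1-u)-u-(2+m_n)u(1-u).$$
Without truncation this reads $\dot u=(2u-1)(3u-4)$. So $u_*=1/2$ is linearly stable and attracts $[0,1]$ uniformly, and $\lambda=3-\beta$.

At the truncated equilibrium, the ratio $y_n=u/(1-u)$ satisfies $y_n^2+3y_n=m_n$, and $\lambda(n)=2+(1-\beta)y_n$. Therefore
$$\lambda-\lambda(n)=(1-\beta)\,\frac{\mathbb E[L;L\ge n]}{4+y_n}.$$
Theorems 2.2 and 3.1 now give the following result.

**Proposition 4.1.** The event $\{\sup_tN_t=\infty\}$ has positive probability. Almost surely on this event, the limit of $e^{-\lambda t}N_t$ is as follows.

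| | $\beta<1$ | $\beta=1$ | $\beta>1$ |
|---|---|---|---|
| $\mathbb E[L\log^+L]<\infty$ | in $(0,\infty)$ | in $(0,\infty)$ | in $(0,\infty)$ |
| $\mathbb E[L\log^+L]=\infty$ | $0$ | in $(0,\infty)$ | $\infty$ |

For instance, if $\mathbb P(L\ge k)\sim A/(k\log^2k)$, then $N_t=e^{\lambda t}\,t^{(\beta-1)A/(5\lambda)+o(1)}$.

The mechanism is simple. A population of size $n$ does not yet see broods much larger than $n$. When $\beta>1$, the missing children would have cost more through competition than they bring through their own descendants. For an ordinary irreducible finite-type branching process, Fatou's lemma excludes an infinite limit.

## 5. Proofs

### 5.1. Smooth functionals and the deterministic flow

Call a function $\delta:[1,\infty)\to\mathbb R_+$ *negligible* if $\sum_j\sup_{[2^j,2^{j+1}]}\delta<\infty$. From now on $\delta$ denotes such a function, and it may change from line to line. If $n_{k+1}/n_k$ is bounded below by a fixed number larger than $1$, then $\sum_k\delta(n_k)$ is finite and tends to $0$ as $n_0\to\infty$.

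Since $(b_k)$ is non-increasing and summable, Assumption 1 gives, for each fixed $K$ and all $n'\in[n/K,Kn]$,
$$nb_{\lceil n/K\rceil}+\frac1n\sum_{k\le n}(2k+1)b_k+\|J_{\lfloor n'\rfloor}-J_{\lfloor n\rfloor}\|+\|J^{[n']}-J^{[n]}\|\le\delta(n).\tag{5.1}$$

A measurable map $H$ from $\mathcal P$ to $\mathbb R$ or $\mathcal M$ is called *$K$-smooth* if $|H|\le K$ and if, for each $p$, there is a measurable function or signed kernel $H'(p)$ of norm at most $K$ such that
$$|H(p')-H(p)-(p'-p)H'(p)|\le K|p'-p|^2\qquad\text{for all }p'\in\mathcal P .$$
Subdividing segments shows that such a map is $K$-Lipschitz. Smoothness is preserved by sums, products and compositions. It is also preserved by the time integrals used below, whose derivatives are explicit and jointly measurable.

By Assumption 1, the maps $B_n$, $a_n$, $F_n$ are smooth uniformly in $n$, and $\rho$ is smooth. Apply Grönwall's lemma to (1.2). It shows that $\Phi^n_t$ is smooth, uniformly in $n$ and in bounded $t$. Its derivative is the kernel that solves the linearized equation, and this kernel preserves $\mathcal M_0$. Grönwall's lemma also gives, for bounded $t$,
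$$|\Phi^n_tp-\Phi^{n'}_tp|\le C\|J^{[n]}-J^{[n']}\|.\tag{5.2}$$

We use the following observation twice. Let $H$ be $K$-smooth and $s\in(0,1]$. Suppose that $|H(p+s(p'-p))-H(p)|\le Ks^2$ for all $p'\in\mathcal P$. Then $|(p'-p)H'(p)|\le5Ks$. Every $q\in\mathcal M_0$ has the form $\frac{|q|}2(p''-p')$, so
$$|qH'(p)|\le5Ks\,|q|\qquad\text{for all }q\in\mathcal M_0.\tag{5.3}$$

Empirical measures need not be close to $p_*$ in total variation. The next lemma therefore describes a region of attraction by means of a smooth functional $Q$. It contains Proposition 2.1.

**Lemma 5.1.** There are integers $\tau_1\le\tau$ and numbers $r,\eta>0$ and $n_*$ with the following properties. Put
$$\mathcal B=\{p\in\mathcal P:|p-p_*|\le r\},\qquad Q(p)=\int_0^{\tau_1}\rho(\Phi_sp)\,ds .$$
For every $n\in[n_*,\infty]$:

1. $\Phi^n_\tau$ maps $\mathcal B$ into itself and is $\frac12$-Lipschitz there. Also $|q(\Phi^n_\tau)'(p)|\le\frac12|q|$ for $p\in\mathcal B$ and $q\in\mathcal M_0$.
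2. If $Q(p)\le3\eta$, then $\Phi^n_\tau p\in\mathcal B$ and $Q(\Phi^n_\tau p)\le\eta/2$.
3. $\Phi^n$ has a unique equilibrium $\pi(n)$ in $\mathcal B$. It satisfies $|\pi(n)-p_*|\le C\varepsilon(n)$ and $\lambda(n)\in[\lambda/2,2\lambda]$. For fixed $K$ and $n'\in[n,Kn]$,
$$|\pi(n')-\pi(n)|+|\lambda(n')-\lambda(n)|\le\delta(n).$$

In particular, $\{Q\le3\eta\}$ is attracted.

*Proof.* **Point 1.** Choose an integer $\tau_0\ge1$ with $C_0e^{-\gamma\tau_0}\le1/4$. The map $H(p)=\Phi^n_{\tau_0}p-(p-p_*)T_{\tau_0}$ is smooth uniformly in $n$. By (5.2),
$$|H(p)-p_*|\le C\big(|p-p_*|^2+\varepsilon(n)\big).$$
Apply (5.3) at $p\in\mathcal B$ with $s=r+\varepsilon(n)^{1/2}$. We get
$$|q(\Phi^n_{\tau_0})'(p)|\le(\tfrac14+Cs)|q|\le\tfrac12|q|$$
for $r$ small and $n$ large. As $\mathcal B$ is convex, $\Phi^n_{\tau_0}$ is $\frac12$-Lipschitz on $\mathcal B$. It moves $p_*$ by at most $C\varepsilon(n)$, so it preserves $\mathcal B$ for large $n$. Point 1 follows for any multiple $\tau$ of $\tau_0$.

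**Point 2.** Put $q=p-p_*$ and $R=B(p)-B(p_*)-qB'(p_*)$. Then
$$R=\int\big[M(x,U(x,p))-M(x,U(x,p_*))\big]p(dx)-\int U(x,q)\cdot\nabla M(x,U(x,p_*))\,p_*(dx),$$
so $|R|\le C\rho(p)^{1/2}$. Moreover,
$$F(p)-F(p_*)-qF'(p_*)=R-R(\mathcal X)\,p_*-(a(p)-\lambda)\,q .$$
This measure lies in $\mathcal M_0$ and has norm at most $C\rho(p)^{1/2}$. Duhamel's formula, Assumption 2 and the Cauchy–Schwarz inequality give
$$|\Phi_tp-p_*|\le2C_0e^{-\gamma t}+C_1\Big(\int_0^t\rho(\Phi_sp)\,ds\Big)^{1/2},$$
with $C_1$ independent of $t$ and $p$.

Choose a multiple $\tau_1$ of $\tau_0$, and $\eta>0$, such that $2C_0e^{-\gamma\tau_1}+C_1\sqrt{3\eta}\le r/4$. If $Q(p)\le3\eta$, then
$$|\Phi_{\tau_1+j\tau_0}p-p_*|\le2^{-j}r/4\qquad\text{for all }j\geq0 .$$
Now $Q$ is Lipschitz and $Q(p_*)=0$. So we can fix $\tau=\tau_1+j\tau_0$ such that $Q(\Phi_\tau p)\le\eta/4$ for all these $p$. Point 2 follows from (5.2), after increasing $n_*$.

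**Point 3.** The contraction $\Phi^n_\tau$ has a unique fixed point $\pi(n)$ in $\mathcal B$. By (5.2) and (5.1), it satisfies the stated bounds. The bounds on $\lambda(n)=a_n(\pi(n))$ follow. For $t\le\tau$, the measure $\Phi^n_t\pi(n)$ is also fixed by $\Phi^n_\tau$, and it lies within $C\varepsilon(n)$ of $p_*$. For large $n$ it therefore equals $\pi(n)$. ∎

### 5.2. Proofs of Section 2

We call *$K$-observable* a function
$$Y(\mu)=\alpha\log|\mu|+G(\bar\mu),$$
where $\alpha\in\{0,1\}$ and $G$ is real and $K$-smooth. Write $\widehat y=\max(-1,\min(1,y))$. The basic probabilistic estimate is the following. It is proved in Appendix A and uses only Assumption 1.

**Lemma 5.2.** For every $K\ge1$ there is a negligible $\delta$ with the following property. Let $t\le K$, let $n/K\le|\nu|\le Kn$, and let $Y$ be a $K$-observable. Put
$$\Delta_s=Y(\Psi^n_{t-s}\nu_s)-Y(\Psi^n_t\nu),$$
with $\Delta_s=-\infty$ if $\nu_s=0$. Then
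$$\big|\mathbb E_\nu\widehat{\Delta}_t\big|+\mathbb E_\nu\sup_{s\le t}\widehat{\Delta}_s^{\,2}\le\delta(n).$$

We first deduce the convergence of the composition.

**Lemma 5.3.** Let $n(t)$ be deterministic. Suppose that $\log n(t)$ is within a bounded distance of a Lipschitz function with slope in $[\lambda/2,2\lambda]$. Let $A$ be the event that $\log(N_t/n(t))$ is eventually bounded and that $Q(p_{k\tau})\le\eta$ for all large $k$. Each of the following holds almost surely on $A$.

1. $G(p_t)\to G(p_*)$ along any given arithmetic progression, for any given smooth $G$.
2. $\sup_{s\le\tau}|\log(N_{t+s}/N_t)-\lambda s|\to0$.
3. $\langle p_t,f\rangle\to\langle p_*,f\rangle$ along $\mathbb R_+$, for any given bounded measurable $f$ with $\|f\circ\vartheta_s-f\|_\infty\to0$ as $s\to0$.
4. $\int_t^{t+1}\rho(p_s)\,ds\to0$.

*Proof.* Let $(t_j)$ be deterministic, with a bounded number of terms in each unit interval. Let $(s_j)$ be bounded, and let $Y$ be an observable. Apply Lemma 5.2 at time $t_j$ with $n=n(t_j)$, on the event $\{|\log(N_{t_j}/n(t_j))|\le\log K\}$. We have $\sum_j\delta(n(t_j))<\infty$. Use the Borel–Cantelli lemma and (5.2), and let $K\to\infty$. This gives
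$$\sup_{s\le s_j}\big|Y(\Psi_{s_j-s}\nu_{t_j+s})-Y(\Psi_{s_j}\nu_{t_j})\big|\to0\qquad\text{a.s. on }A.\tag{5.4}$$

For point 1, fix $i\ge1$. Write the large terms of the progression as $t_j+s_j$, with $t_j\in\tau\mathbb N$ and $s_j\in[i\tau,(i+1)\tau)$. By (5.4),
$$\limsup_j|G(p_{t_j+s_j})-G(p_*)|\le\sup_{Q(p)\le\eta}\ \sup_{s\ge i\tau}|G(\Phi_sp)-G(p_*)| .$$
The right side tends to $0$ as $i\to\infty$, because $\{Q\le\eta\}$ is attracted.

For point 2, take $t_j=jh$, $s_j=h$ and $Y=\log|\cdot|$. By (5.4) and point 1,
$$\log\frac{N_{(j+1)h}}{N_{jh}}=\int_0^ha(\Phi_sp_{jh})\,ds+o(1)=\lambda h+o(1).$$
Again by (5.4), the oscillation of $\log N$ on $[jh,(j+1)h]$ is at most $Ch+o(1)$. Let $h\to0$ along a sequence.

For point 3, take $Y(\mu)=\langle\bar\mu,f\rangle$. The oscillation of $\langle p_t,f\rangle$ on $[jh,(j+1)h]$ is at most
$$Ch+2\sup_{s\le h}\|f\circ\vartheta_s-f\|_\infty+o(1).$$
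We conclude with point 1 and $h\to0$.

For point 4, point 1 gives $\rho(p_{j+s})\to0$ almost surely on $A$, for each $s\in[0,1]$. Use Fubini's theorem and dominated convergence. ∎

Define the event
$$\mathcal E=\big\{N_t/c_t\text{ converges in }(0,\infty),\ \text{ and }Q(p_{k\tau})\le\eta\text{ for all large }k\big\}.$$
It is invariant under time shifts by multiples of $\tau$, because $c_{t+\tau}/c_t\to e^{\lambda\tau}$. The next proposition is the core of the proof.

**Proposition 5.4.** $\mathbb P_\nu(\mathcal E)\to1$ as $|\nu|\to\infty$, uniformly over $\nu$ with $Q(\bar\nu)\le\eta$.

*Proof.* Define deterministic levels by $n_0=|\nu|\ge n_*$ and $n_{k+1}=n_ke^{\tau\lambda(n_k)}$. Put
$$f_k=\Phi^{n_k}_\tau,\qquad g_k(p)=\int_0^\tau\big(a_{n_k}(\Phi^{n_k}_sp)-\lambda(n_k)\big)\,ds .$$
Then $f_k$ fixes $\pi(n_k)$, and $g_k(\pi(n_k))=0$. All constants below are independent of $n_0$.

**Step 1: the nonlinear reproductive value.** Let $p\in\mathcal B$ or $Q(p)\le3\eta$. Put $p^{(k)}=p$ and $p^{(j+1)}=f_j(p^{(j)})$ for $j\ge k$, and define
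$$v_k(p)=\sum_{j\ge k}g_j(p^{(j)}).$$
By Lemma 5.1, $p^{(j)}\in\mathcal B$ for $j>k$. The distances $d_j=|p^{(j)}-\pi(n_j)|$ then satisfy $d_{j+1}\le d_j/2+\delta(n_j)$. Since $|g_j(p^{(j)})|\le Cd_j$, we obtain
$$\sum_{j\ge k+i}|g_j(p^{(j)})|\le C2^{-i}+C\sum_{j\ge k}\delta(n_j)\qquad(i\ge0).\tag{5.5}$$
So $v_k$ is well defined and bounded, and
$$v_k=g_k+v_{k+1}\circ f_k.\tag{5.6}$$

We check that $v_k$ is smooth. Take $p,\tilde p\in\mathcal B$. Define $q_k=\tilde p-p$ and $q_{j+1}=q_jf_j'(p^{(j)})$. Both $|q_j|$ and $|\tilde p^{(j)}-p^{(j)}|$ are at most $2^{k-j}|q_k|$. The errors $e_j=|\tilde p^{(j)}-p^{(j)}-q_j|$ satisfy
$$e_{j+1}\le e_j/2+C4^{k-j}|q_k|^2,\qquad\text{so}\qquad e_j\le C2^{k-j}|q_k|^2 .$$
Summing the expansions of the $g_j$, we get
$$\Big|v_k(\tilde p)-v_k(p)-\sum_{j\ge k}\langle q_j,g_j'(p^{(j)})\rangle\Big|\le C|q_k|^2 .$$
The sum is the integral against $q_k$ of a uniformly bounded measurable function, obtained by starting the recursion from $\delta_y-p$. By (5.6) and Lemma 5.1(2), such an expansion also holds for $p,\tilde p\in\{Q\le3\eta\}$.

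Let $\chi$ be a smooth function equal to $1$ on $[0,\eta]$ and to $0$ on $[2\eta,\infty)$. Put $w_k=\chi(Q)v_k$, extended by $0$. We claim that $w_k$ is smooth on $\mathcal P$, uniformly in $k$. Since $Q$ is Lipschitz, two measures that are close enough lie both in $\{Q\le3\eta\}$ or both in $\{Q\ge2\eta\}$. This gives the expansion for nearby measures. For distant measures it follows from boundedness.

**Step 2: an approximate martingale.** Put
$$Y_k(\mu)=\log(|\mu|/n_k)+w_k(\bar\mu).$$
Suppose that $Q(\bar\mu)\le\eta$. Then $Q(f_k\bar\mu)\le\eta/2$, so both cutoffs equal $1$. By (1.2) and (5.6),
$$Y_{k+1}(\Psi^{n_k}_\tau\mu)=Y_k(\mu).\tag{5.7}$$

Let $\sigma$ be the first $k$ such that $N_{k\tau}=0$, or $Q(p_{k\tau})>\eta$, or $|Y_k(\nu_{k\tau})-Y_0(\nu)|>1$. For $k<\sigma$ we have $|\log(N_{k\tau}/n_k)|\le1+2\sup_j\|w_j\|_\infty$. So Lemma 5.2 applies at time $k\tau$ with $n=n_k$ and a fixed $K$.

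Write $D_k=Y_{k+1}(\nu_{(k+1)\tau})-Y_k(\nu_{k\tau})$, and let $(\mathcal F_t)$ be the natural filtration. Lemma 5.2 for $Y_{k+1}$, with (5.7), gives on $\{k<\sigma\}$
$$\big|\mathbb E[\widehat D_k\mid\mathcal F_{k\tau}]\big|+\mathbb E[\widehat D_k^{\,2}\mid\mathcal F_{k\tau}]\le\delta(n_k).$$
Lemma 5.2 for $Q$, with Lemma 5.1(2), gives on the same event
$$\mathbb P\big(|D_k|\ge1\text{ or }Q(p_{(k+1)\tau})>\eta\ \big|\ \mathcal F_{k\tau}\big)\le\delta(n_k).$$

By the Doob decomposition, $\sum_{k<\sigma}\widehat D_k$ converges almost surely. By Doob's inequality, its partial sums stay in $[-\frac12,\frac12]$, except with probability at most $C\sum_k\delta(n_k)$. Consequently, with probability tending to $1$ as $n_0\to\infty$, we have $\sigma=\infty$ and $Y_k(\nu_{k\tau})$ converges. We work on this event.

**Step 3: removing the correction.** Put $n(t)=n_{\lfloor t/\tau\rfloor}$. By Lemma 5.2 for $\log|\cdot|$ and the Borel–Cantelli lemma, $\log(N_t/n(t))$ is eventually bounded. So Lemma 5.3 applies.

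Fix $i$. As $k\to\infty$, the sum of the first $i$ terms of $v_k$ converges uniformly to
$$G_i(p)=\int_0^{i\tau}(a(\Phi_sp)-\lambda)\,ds .$$
This function is smooth and vanishes at $p_*$. By Lemma 5.3(1) and (5.5),
$$\limsup_k|w_k(p_{k\tau})|\le C2^{-i}\qquad\text{for every }i .$$
Thus $w_k(p_{k\tau})\to0$, and $\log(N_{k\tau}/n_k)$ has a finite limit.

By Lemma 5.1(3), $|\Gamma(n_{k+1})-\Gamma(n_k)-\tau|\le\delta(n_k)$. Hence $\Gamma(n_k)-k\tau$ converges. Moreover,
$$\Gamma(m')-\Gamma(m)=\big(\lambda^{-1}+o(1)\big)\log(m'/m)\qquad\text{as }m,m'\to\infty.$$
It follows that $\Gamma(N_{k\tau})-k\tau$ converges. By Lemma 5.3(2), so does $\Gamma(N_t)-t=\Gamma(N_t)-\Gamma(c_t)$. Therefore $\log(N_t/c_t)$ converges, and $\mathcal E$ holds. ∎

*Proof of Theorem 2.2.* Apply Lemma 5.3 with $n(t)=c_t$. It shows that $\mathcal E\subset\Omega_*$ and that the conclusions of point 1 hold on $\mathcal E$, almost surely. It remains, for point 1, to prove that $\Omega_*\subset\mathcal E$ almost surely.

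Set $\rho(p_t)=0$ after extinction. Use Lemma 5.2 with $Y(\mu)=\rho(\bar\mu)$ and $n=N_{k\tau}$, together with (5.2). It shows that
$$\mathbb E\Big[\,\Big|\int_0^{\tau_1}\rho(p_{k\tau+s})\,ds-Q(p_{k\tau})\Big|\ \Big|\ \mathcal F_{k\tau}\Big]$$
tends to $0$ uniformly as $N_{k\tau}\to\infty$. So if $N_{k\tau}$ is large and $Q(p_{k\tau})>\eta$, the event
$$\Big\{\int_0^{\tau_1}\rho(p_{k\tau+s})\,ds>\eta/2\Big\}\in\mathcal F_{(k+1)\tau}$$
has conditional probability at least $1/2$. On $\Omega_*$ these events occur only finitely often. By the conditional Borel–Cantelli lemma, $Q(p_{k\tau})\le\eta$ infinitely often, almost surely on $\Omega_*$.

Hence, for every $n$, the first time $k\tau$ with $N_{k\tau}\ge n$ and $Q(p_{k\tau})\le\eta$ is finite almost surely on $\Omega_*$. Apply the Markov property and Proposition 5.4 at this time, and let $n\to\infty$. We get $\mathbb P(\Omega_*\setminus\mathcal E)=0$.

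For point 2, choose $k$ such that $Q(\Phi_{k\tau}p)\le\eta/2$ for all $p\in\mathcal K$. By Lemma 5.2, with probability tending to $1$ we have $Q(p_{k\tau})\le\eta$ and $N_{k\tau}\ge|\nu|/C$. Proposition 5.4 then applies.

Next let $X_1,X_2,\dots$ be independent with law $p_*$. Consider the sequence
$$Q\Big(\frac1n\sum_{j\le i}\delta_{X_j}+\Big(1-\frac in\Big)p_*\Big),\qquad 0\le i\le n .$$
It starts from $0$. Its increments are $O(n^{-1})$ and have conditional means $O(n^{-2})$. So its last term tends to $0$ in $L^2$, and the attracted set $\{Q\le\eta\}$ has the required property.

For point 3, apply point 2 and the strong Markov property at the first time when $N_t\ge n$. Then let $n\to\infty$. ∎

*Proof of Corollary 2.3.* Add to the trait a clock and $k$ records, all inherited by children. Let the flow advance the clock and copy the current trait into the $i$-th record when the clock passes $s_i$. The enlarged model satisfies Assumption 1.

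For $p\in\mathcal P$, start the enlarged mean-field equation from $p$ with all clocks at zero. Let $G(p)$ be the mean of $f$, evaluated on the records, under the normalized solution at time $t_0$. Then $G$ is smooth.

Now reset the clocks at time $jh$, and argue as for (5.4) with $n(t)=c_t$. The average in the statement equals $G(p_{jh})+o(1)$. By Lemma 5.3(1), it tends to $G(p_*)$. When started from $p_*$, the solution has trait marginal $e^{\lambda t}p_*$, so its environment is constant. It therefore solves the linear equation for the mean measure under $\mathbb E^*$. This identifies $G(p_*)$. ∎

### 5.3. Proofs of Section 3

*Proof of Theorem 3.1.* The identity $\Gamma(c_t)=t$ reads $e^{-\lambda t}c_t=n_*e^{-\lambda I(c_t)}$. Since $c_t$ increases continuously to infinity, all the statements except (3.1) follow from Theorem 2.2.

To prove (3.1), write $\varepsilon=\varepsilon(n)$ and $q=\pi(n)-p_*$, so that $|q|\le C\varepsilon$. The maps $F_n-F$ and $a_n-a$ are smooth uniformly in $n$, and they are bounded by $C\varepsilon$. By (5.3) with $s=\sqrt\varepsilon$, they are $C\sqrt\varepsilon$-Lipschitz. Put $m=B_n(p_*)-B(p_*)$. Then
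$$R:=F_n(\pi(n))-F(p_*)-qF'(p_*)=m-m(\mathcal X)\,p_*+O(\varepsilon^{3/2}),$$
$$\lambda(n)-\lambda=m(\mathcal X)+\langle q,a'(p_*)\rangle+O(\varepsilon^{3/2}).$$

Both $\pi(n)$ and $p_*$ are equilibria. So Duhamel's formula gives $q=qT_t+\int_0^tRT_s\,ds$. Since $q,R\in\mathcal M_0$, we may let $t\to\infty$, and we obtain $q=\int_0^\infty RT_s\,ds$. By the definition of $\ell$,
$$\langle q,a'(p_*)\rangle=\langle R,\ell\rangle=\langle m,\ell\rangle-m(\mathcal X)+O(\varepsilon^{3/2}).$$
Since $\langle m,\ell\rangle=-\theta(n)$, this proves (3.1). ∎

*Proof of Corollary 3.2.* By (3.1),
$$\frac1{\lambda(n)}-\frac1\lambda=\frac{\theta(n)}{\lambda^2}+O\big(\varepsilon(n)^{3/2}\big),\qquad|\theta(n)|\le C\varepsilon(n).$$
Points 1 and 2 follow from Theorem 3.1.

In point 3 we have $\varepsilon(n)=O((\log n)^{-s})$, so the error term is integrable against $dn/n$. By Fubini's theorem,
$$\int_1^n\theta(m)\frac{dm}m=\int p_*(dx)\int\big(\langle\xi,\ell\rangle-\ell(x)\big)\log^+(|\xi|\wedge n)\,J(x,U(x,p_*),d\xi).$$
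The term containing $\ell(x)$ converges absolutely by Assumption 1. ∎

For Theorem 3.3 we need a summable form of shadowing, proved in Appendix B.

**Lemma 5.5.** Let $\Lambda$ be hyperbolic. Let $(p_k)$ be a sequence with $\operatorname{dist}(p_k,\Lambda)\to0$ and $\sum_k|p_{k+1}-\Phi_1p_k|<\infty$. Then there are a complete orbit $(\Phi_tx)_{t\in\mathbb R}$ in $\mathcal P$ and times $t_k$ such that
$$\sum_k\big(|p_k-\Phi_{t_k}x|+|t_{k+1}-t_k-1|\big)<\infty .$$

*Proof of Theorem 3.3.* Start from $\nu$ with $|\nu|=N$. We have
$$\nu_s=\nu+\int_0^sB(\nu_{s'})\,ds'+\mathsf M_s,$$
where $\mathsf M$ is the compensated sum of the jumps. Also $\mathbb EN_s\le CN$ for $s\le1$.

Split $\mathsf M=\mathsf M'+\mathsf M''$ according to whether $|\xi|\le\sqrt N$ or not. Doob's inequality and a first moment bound give
$$\mathbb E\sup_{s\le1}|\mathsf M'_s|^2\le CN^{3/2},\qquad\mathbb E\sup_{s\le1}|\mathsf M''_s|\le CN\varepsilon(\sqrt N).$$
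Put $e_k=N_k^{-1}\sup_{s\le1}|\nu_{k+s}-\Psi_s\nu_k|$. Since $B$ is Lipschitz, Grönwall's lemma gives
$$\mathbb E[e_k\mid\mathcal F_k]\le C\big(N_k^{-1/4}+\varepsilon(\sqrt{N_k})\big).$$

Here $\varepsilon$ is non-increasing. By (3.2), $\sum_k\mathbb E[e_k;\,N_k\ge e^{ck}]<\infty$ for every $c>0$. Hence $\sum_ke_k<\infty$ almost surely on $\Omega_+$. For large $k$,
$$|p_{k+1}-\Phi_1p_k|+\Big|\log\frac{N_{k+1}}{N_k}-\int_0^1a(\Phi_sp_k)\,ds\Big|\le Ce_k .$$

If $\operatorname{dist}(p_t,\Lambda)\to0$, Lemma 5.5 applies. Then $t_k-k$ has a limit $t_\infty$, and
$$\sum_k\Big|\log\frac{N_{k+1}}{N_k}-\int_{t_k}^{t_{k+1}}a(\Phi_sx)\,ds\Big|<\infty .$$
Put $x'=\Phi_{t_\infty}x$. We obtain $|p_k-\Phi_kx'|\to0$, and $N_k\exp(-\int_0^ka(\Phi_sx')\,ds)$ has a limit $W\in(0,\infty)$. The solution $z_t=\Psi_t(Wx')$ thus satisfies $|\nu_k-z_k|=o(|z_k|)$. The bound
$$|\nu_{k+s}-z_{k+s}|\le e_kN_k+C|\nu_k-z_k|\qquad(s\le1)$$
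extends this to real times.

For the last statement, note that $e_k\to0$. So the linear interpolation $\tilde p$ of $(p_t)$, on a mesh that tends to zero with time, is an asymptotic pseudotrajectory: $\sup_{s\le T}|\tilde p_{t+s}-\Phi_s\tilde p_t|\to0$ for every $T$. It also satisfies $|\tilde p_t-p_t|\to0$. The limit set of a precompact asymptotic pseudotrajectory is connected and lies in the chain recurrent set [4]. Hence $p_t$ approaches one of the hyperbolic sets. ∎

## Appendix A. Proof of Lemma 5.2

We may assume that $n$ is large. Put $Z_s(\mu)=Y(\Psi^n_{t-s}\mu)$. By (1.2),
$$Z_s(\mu)=\alpha\log|\mu|+G_s(\bar\mu),$$
where $G_s$ is smooth uniformly in $n$, $s$, $t$ and $Y$. Fix $K'$ such that $\log(K'/K)\ge1+2K\sup_{n,p}|a_n(p)|$.

Let $|\mu|\in[n/K',K'n]$. Expanding the logarithm and the normalization, we find a measurable function $\psi$ with $\|\psi\|_\infty\le C/n$ such that
$$|Z_s(\mu')-Z_s(\mu)-\langle\mu'-\mu,\psi\rangle|\le C|\mu'-\mu|^2/n^2\qquad\text{whenever }|\mu'|\ge|\mu|/2.\tag{A.1}$$

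We have $Z_s(\mu)=Z_{s+h}(\Psi^n_h\mu)$ and $|\Psi^n_h\mu-\mu S_h|\le Ch|\mu|$. So $s\mapsto Z_s(\nu_s)$ is right-continuous before extinction. It therefore suffices to prove the estimate on the grid of mesh $h=t2^{-m}$, up to an error that vanishes as $m\to\infty$. We write $O_n(\cdot)$ for bounds whose constants may depend on $n$.

**One step.** Call a step of the grid *regular* if it contains no event, or exactly one event with $|\xi|\le n$. Condition on the state $\mu$ at the start $ih$ of a step, with $|\mu|\in[n/K',K'n]$. Let $\mu'$ be the state at the end of the step. By (5.1),
$$\mathbb P(\text{irregular})\le K'nh\,b_{\lfloor n\rfloor+1}+O_n(h^2)\le h\delta(n)+O_n(h^2).$$

If no event occurs, then $\mu'=\mu S_h$. If a single event occurs at time $ih+s$, with parent trait $x$ and brood $\xi$, then $\mu'-\mu S_h=(\xi-\delta_x)S_{h-s}$. On regular steps, the law of $(s,x,\xi)$ is
$$(1-O_n(h))\;ds\;(\mu S_s)(dx)\;\mathbf 1_{\{|\xi|\le n\}}\,J_{|\mu|}\big(x,U(x,\bar\mu S_s),d\xi\big).$$
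On the other hand,
$$\Psi^n_h\mu-\mu S_h=\int_0^hB_n(\mu S_s)S_{h-s}\,ds+O_n(h^2).$$

Let $\psi$ be given by (A.1) for $Z_{(i+1)h}$ at the point $\mu S_h$. Comparing the last two displays and using (5.1), we obtain
$$\Big|\mathbb E\big[\langle\mu'-\mu S_h,\psi\rangle;\text{regular}\big]-\langle\Psi^n_h\mu-\mu S_h,\psi\rangle\Big|\le h\delta(n)+O_n(h^2),$$
$$n^{-2}\,\mathbb E\big[|\mu'-\mu S_h|^2;\text{regular}\big]\le\frac{Ch}n\sum_{k\le n}(2k+1)b_k\le h\delta(n).$$

Define
$$D_i=\big(Z_{(i+1)h}(\mu')-Z_{(i+1)h}(\Psi^n_h\mu)\big)\mathbf 1_{\text{regular}} .$$
On a regular step, $|\mu'|\ge|\mu|-1\ge|\mu|/2$ and $|\mu'-\mu S_h|\le n+1$. So we may expand both terms by (A.1). This gives, conditionally on $\mu$,
$$|\mathbb ED_i|+\mathbb ED_i^2\le h\delta(n)+O_n(h^2).$$

**Summation.** Stop after the first irregular step, or when the size first leaves $[n/K',K'n]$ at a grid point. Let $\zeta_j$ be the sum of the $D_i$ with $i<j$, stopped in this way. The Doob decomposition and Doob's inequality give
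$$|\mathbb E\zeta_{2^m}|+\mathbb E\max_j\zeta_j^2\le\delta(n)+O_n(h).\tag{A.2}$$

The probability of stopping through an irregular step is at most $\delta(n)+O_n(h)$. Next consider the particular observable $Y=\log|\cdot|$. By the choice of $K'$, an exit after regular steps forces $|\zeta_j|\ge1$ for some $j$. By (A.2), such an exit also has probability at most $\delta(n)+O_n(h)$.

Outside these two events, $\zeta_j=\Delta_{jh}$ for all $j$, for every $Y$. The lemma follows from (A.2) and the inequalities $\widehat y^{\,2}\le y^2$ and $|\widehat y-y|\le y^2$, by letting $h\to0$. ∎

## Appendix B. Proof of Lemma 5.5

Since $F$ is smooth in the sense of Section 5.1, it has a Lipschitz derivative near $\Lambda$. We use the Euclidean norm and put $e_k=|p_{k+1}-\Phi_1p_k|$. Suppose first that $\Lambda$ contains no equilibrium. We use two classical facts on hyperbolic flows [6, 9].

- Some compact neighborhood of $\Lambda$ has a maximal invariant set $\Lambda'$ that is hyperbolic.
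- For every $\epsilon>0$ there is $\epsilon'>0$ with the following property. If $(x'_k)_{k\in\mathbb Z}$ lies in $\Lambda$ and $|x'_{k+1}-\Phi_1x'_k|\le\epsilon'$ for all $k$, then there are $x$ and times $t_k$ with $|x'_k-\Phi_{t_k}x|\le\epsilon$ and $|t_{k+1}-t_k-1|\le\epsilon$.

Let $x'_k$ be a point of $\Lambda$ nearest to $p_k$, for $k\ge k_0$ with $k_0$ large. Extend this sequence backwards by a true orbit, and apply the second fact. For small $\epsilon$, the orbit of $x$ lies in $\Lambda'$. The constants below depend on $\Lambda'$ but not on $\epsilon$.

The field $F$ does not vanish on $\Lambda'$. So we may shift each $t_k$ by $O(\epsilon)$ in such a way that
$$y_k:=p_k-x_k\ \text{ is orthogonal to }F(x_k),\qquad\text{where }x_k=\Phi_{t_k}x .$$
Put $s_k=t_{k+1}-t_k-1$. Then $|y_k|+|s_k|\le C\epsilon$ for $k\ge k_0$. Taylor's formula gives
$$y_{k+1}+s_kF(x_{k+1})=D\Phi_{1+s_k}(x_k)\,y_k+O\big(|y_k|^2+s_k^2+e_k\big).$$

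Take the scalar product with $F(x_{k+1})$. For small $\epsilon$, this yields $|s_k|\le C(|y_k|+e_k)$. So the error term is $O(\epsilon|y_k|+e_k)$.

Now project onto $E^s$ and $E^u$, which removes the term in $F$. Solve the stable recursion forwards. Solve the unstable recursion backwards, using that $(y_k)$ is bounded. By orthogonality, $|y_k|\le|y^s_k|+|y^u_k|$. Hence, for some $c>0$,
$$|y_k|\le Ce^{-c(k-k_0)}+C\sum_{j\ge k_0}e^{-c|k-j|}\big(\epsilon|y_j|+e_j\big).$$

For small $\epsilon$, the positive operator acting on $(|y_j|)$ on the right side has norm at most $1/2$, both on bounded sequences and on summable sequences. Iterating the inequality gives $\sum_k|y_k|<\infty$. It follows that $\sum_k|s_k|<\infty$.

If $\Lambda$ is a hyperbolic equilibrium $x$, the same argument applies with $t_k=k$ and $y_k=p_k-x$. ∎
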